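\documentclass[pra,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vsigma}{\vec{\sigma}}
\newcommand{\vn}{\vec{n}}
\newcommand{\va}{\vec{a}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vD}{\vec{D}}
\newcommand{\vM}{\vec{M}}
\newcommand{\TSC}{T_{\rm SC}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Globally optimal quantum controls robust against detuning error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-qubit gate can be made insensitive to a small detuning at the price of a longer and stronger pulse.
The short-CORPSE sequence has been proposed as the fastest such control, but its optimality for general rotation angles among drives of arbitrary phase has remained unproven.
We prove that, for every rotation by $0<\theta_f<2\pi$ about an axis in the $xy$ plane, short-CORPSE is the unique time-optimal first-order robust control among all two-axis drives of bounded amplitude.
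For every shorter operation time, we obtain the exact minimum of the residual error and the unique control attaining it.
We also determine the infimum of the pulse area, which lies below the previously proposed optimum whenever the latter has switchbacks.
When the global phase is disregarded, we obtain the exact trade-off between time and pulse area, and show that coaxial, time-symmetric controls suffice for every convex nondecreasing cost of the amplitude.
The latter results extend to all one-qubit gates if $z$ rotations are free.
\end{abstract}

\maketitle

\section{introduction}

Quantum computation and sensing require one-qubit operations that stay accurate when the device parameters are imperfectly known.
A common imperfection is detuning, a static offset between the qubit and drive frequencies.
Composite pulses, which originate in nuclear magnetic resonance (NMR) \cite{Levitt}, cancel its leading effect, and the CORPSE family \cite{CJ,CLJ} does so independently of the initial state.
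The cancellation consumes time and drive power, so one would like to know how much of each is unavoidable.

Several works have addressed this question.
Zeng and Barnes \cite{ZB} obtained the three-segment pulse known as short-CORPSE as the fastest one, for a drive along a single axis and under an assumed mirror symmetry.
Pontryagin's maximum principle (PMP) has been applied to robust state transfer and to particular gates such as NOT \cite{VanDamme,Fresse}.
A numerical search over two-axis drives returned the short-CORPSE duration for the NOT gate \cite{Cao}.
Recently, Balada Gaggioli \cite{BG} proved exact minimum times for the robust identity under several classes of errors, and listed other gates as an open problem.

Our starting point is the work of Kukita, Kiya, and Kondo \cite{KKK}, who applied the PMP to arbitrary rotations about axes in the $xy$ plane.
They adopted two ans\"atze: the control is coaxial, and it is symmetric in time.
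For the operation time, they identified short-CORPSE as a candidate and left its optimality open.
For the pulse area, they minimized the integral of the squared amplitude instead and found a pendulum motion.
They justified the ans\"atze in this case by uniqueness of solutions of the PMP equations.
That uniqueness holds for given initial momenta, however, and the momenta are unknowns of the problem.
Thus noncoaxial competitors remain to be excluded for both costs.

Here we solve these problems without any ansatz.
Our main result (Theorem~\ref{th:time}) is that short-CORPSE is the unique time-optimal robust control for every angle $0<\theta_f<2\pi$, even when the sign of the target in $SU(2)$ is prescribed.
It is the endpoint of an exact trade-off between time and residual error.
We also find the true optimum of the pulse area and its trade-off with time (Theorem~\ref{th:area}).
For $\pi\le\theta_f\le2\pi$, which covers all the targets up to a global phase, we prove the two ans\"atze for every convex nondecreasing cost (Theorem~\ref{th:red}).
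It follows that the pendulum of Ref.~\cite{KKK} minimizes the energy in this range, although in general it does not minimize the pulse area.

Section~\ref{sec:review} fixes the setting.
Section~\ref{sec:opt} solves the optimization problems by means of two geometric lemmas, which are proved in the appendices.
Section~\ref{sec:behaviour} compares the optimal controls, and Sec.~\ref{sec:summary} concludes.
Our units are such that $\hbar$ and the maximum Rabi frequency equal $1$.

\section{brief review of detuning-robust control}
\label{sec:review}

\subsection{qubit dynamics and first-order error}

A control is a pair of measurable functions $\omega_{x},\omega_{y}$ on $[0,T]$, with
\begin{equation}
H(t)=\omega_x(t)\frac{\sigma_x}{2}+\omega_y(t)\frac{\sigma_y}{2},\qquad
v(t):=\sqrt{\omega_x^2+\omega_y^2}\le1 .
\end{equation}
Its errorless propagator obeys $\dot U=-iHU$ and $U(0)={\mathbb I}_2$.
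The target is $U(T)=R(\theta_f):=\exp(-i\theta_f\sigma_x/2)$ with $0<\theta_f\le2\pi$.
Other axes in the $xy$ plane follow by a constant shift of the drive phase.
Besides $T$, we consider the pulse area and the energy,
\begin{equation}
L^{(p)}=\int_0^T v\,dt,\qquad L^{(e)}=\int_0^T v^2\,dt .
\end{equation}

Define a unit vector $\vn(t)$ and its integral $\vD$ by
\begin{equation}
\vn\cdot\vsigma=U^\dagger\sigma_zU,\qquad \vD=\int_0^T\vn\,dt .
\end{equation}
A detuning adds $f\sigma_z/2$ to $H$ and changes the gate into
$U(T)[{\mathbb I}_2-\frac{i}{2}f\vD\cdot\vsigma+{\cal O}(f^2)]$.
Thus $|\vD|$ measures the first-order error, and the control is called \emph{robust} if $\vD=0$.
This is the closed-curve condition of the geometric approach to robust gates \cite{ZYDB}.

Let $\va\cdot\vsigma=-2U^\dagger HU$, and let $\chi=U^\dagger\ket0$, whose Bloch vector is $\vn$.
Then
\begin{equation}
\dot{\vn}=\va\times\vn,\qquad
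\dot\chi=-\frac i2(\va\cdot\vsigma)\chi,\qquad
\va\cdot\vn=0,\qquad |\va|=v .
\label{eq:kin}
\end{equation}
In particular, $\vn$ moves with speed $v$, while $\dot\chi$ is orthogonal to $\chi$ and has norm $v/2$.
The components $(A,B)$ of $\chi$ in any fixed orthonormal basis therefore satisfy
\begin{equation}
|\dot A|=\frac v2|B|,\qquad |\dot B|=\frac v2|A| .
\label{eq:AB}
\end{equation}

\subsection{coaxial sequences}

A control is \emph{coaxial} if $\omega_y=0$, and \emph{symmetric} if $H(t)=H(T-t)$.
For a coaxial symmetric control implementing $R(\theta_f)$, the angle $\Theta(t)=\int_0^t\omega_x\,dt'-\theta_f/2$ is odd about $T/2$, and $|\vD|=|\int_0^T\cos\Theta\,dt|$.

For $\theta_f/2\le\mu\le\pi$ and $\tau\ge0$, let ${\cal S}(\mu,\tau)$ be the coaxial sequence
\begin{equation}
\omega_x=-1,\ 0,\ +1,\ 0,\ -1
\quad\text{for durations}\quad
\mu-\frac{\theta_f}2,\ \tau,\ 2\mu,\ \tau,\ \mu-\frac{\theta_f}2 .
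\end{equation}
It implements $R(\theta_f)$, and
\begin{equation}
L^{(p)}=4\mu-\theta_f,\qquad T=L^{(p)}+2\tau,\qquad
\int_0^T\cos\Theta\,dt=4\sin\mu-2\sin\frac{\theta_f}2+2\tau\cos\mu .
\label{eq:family}
\end{equation}
Put $\kappa=\arcsin[\sin(\theta_f/2)/2]$.
For $\pi/2<\mu\le\pi-\kappa$, the sequence is robust when the delay equals
\begin{equation}
\tau(\mu)=\frac{2\sin\mu-\sin(\theta_f/2)}{|\cos\mu|}.
\end{equation}
Short-CORPSE is ${\cal S}(\pi-\kappa,0)$, with duration
\begin{equation}
\TSC(\theta_f)=4\pi-\theta_f-4\kappa .
\end{equation}
For $\theta_f\le T\le\TSC$, the sequence ${\cal S}((T+\theta_f)/4,0)$ has duration $T$ and error
\begin{equation}
E(T):=4\sin\frac{T+\theta_f}4-2\sin\frac{\theta_f}2 .
\label{eq:E}
\end{equation}
This function is concave, with $E(\theta_f)=2\sin(\theta_f/2)$ and $E(\TSC)=0$.
Hence $E(T)>0$ for $\theta_f\le T<\TSC$.

\section{solution of the optimization problems}
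\label{sec:opt}

\subsection{pulse-area optimization}

Let $\alpha\in[0,\pi]$ be the angle between $\vn(0)$ and $\vn(T)$, and put $\theta_*=2\pi-\alpha$.
These numbers depend only on the gate.
For $R(\theta_f)$ we have $\theta_*=\max(\theta_f,2\pi-\theta_f)$.

Our first lemma compares an arbitrary robust trajectory with a one-dimensional motion.
It uses only $|\dot{\vn}|=v$.
Therefore it also holds when $v$ is merely integrable, and when an arbitrary term $\omega_z(t)\sigma_z/2$, not counted in $v$, is added to $H$.
The proof is in Appendix~\ref{app:rearr}.

\begin{lemma}
\label{lem:rearr}
Every robust control has $L^{(p)}\ge\theta_*$.
Moreover, there is a function $v^*\ge0$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item $\int_0^Tv^*ds=L^{(p)}$, and $\int_0^T\Phi(v^*)\,ds\le\int_0^T\Phi(v)\,dt$ for every convex $\Phi$.
\item With $\ell(s)=\int_0^sv^*ds'$,
\begin{equation}
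\int_0^T\cos X(s)\,ds\le0,\qquad
X(s):=\min\left\{\frac{\ell(s)}2,\ \frac{\ell(s)+\theta_*}4,\ \pi\right\}.
\label{eq:X}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{th:area}
(a) For $0<\theta_f\le2\pi$, the infimum of $L^{(p)}$ over robust controls implementing $R(\theta_f)$ is $\max(\theta_f,2\pi-\theta_f)$.

(b) Let $\pi\le\theta_f\le2\pi$ and $\theta_f\le L\le\TSC$, and put $\mu=(L+\theta_f)/4$.
If $\mu>\pi/2$, the minimum duration of a robust control implementing $R(\theta_f)$ with $L^{(p)}\le L$ is
\begin{equation}
T_{\min}(L)=L+\frac{4\sin\mu-2\sin(\theta_f/2)}{|\cos\mu|},
\label{eq:front}
\end{equation}
and ${\cal S}(\mu,\tau(\mu))$ attains it.
If $\mu=\pi/2$, that is, $L=\theta_f=\pi$, no such control exists.
Both parts remain true when an arbitrary $\omega_z(t)$ is allowed.
\end{theorem}

\begin{proof}
The lower bound in (a) is part of Lemma~\ref{lem:rearr}.
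The sequences ${\cal S}(\mu,\tau(\mu))$ attain it at $\mu=\theta_f/2$ if $\theta_f>\pi$, and approach it as $\mu\downarrow\pi/2$ otherwise.

In (b) we have $\theta_*=\theta_f$ and $T\ge L^{(p)}\ge\theta_f$.
The choice $\Phi(v)=\max(v-1,0)$ shows that $v^*\le1$, so $\ell(s)\le\min(s,L)$.
Since the cosine decreases on $[0,\pi]$, an upper bound on $\ell$ gives a lower bound on the integral in Eq.~(\ref{eq:X}).
If $T<\TSC$, the bound $\ell(s)\le s$ gives $0\ge E(T)$, which is false.
Hence $T\ge\TSC\ge L$, and the bound $\ell(s)\le\min(s,L)$ gives
\begin{equation}
0\ge\int_0^{\theta_f}\cos\frac s2\,ds+\int_{\theta_f}^{L}\cos\frac{s+\theta_f}4\,ds+(T-L)\cos\mu
=4\sin\mu-2\sin\frac{\theta_f}2+(T-L)\cos\mu .
\end{equation}
This is impossible for $\mu=\pi/2$, and means $T\ge T_{\min}(L)$ otherwise.
Attainment follows from Eq.~(\ref{eq:family}).
\end{proof}

\subsection{energy and general convex costs}

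The same lemma shows that the two ans\"atze of Ref.~\cite{KKK} lose nothing.
In this subsection $v$ need only be integrable, and $\omega_z$ is again allowed.

\begin{theorem}
\label{th:red}
For every robust control, there is a robust coaxial symmetric control of the same duration that implements $R(\theta_*)$ and satisfies
\begin{equation}
\int_0^T\Phi(|\dot\Theta|)\,dt\le\int_0^T\Phi(v)\,dt
\label{eq:dom}
\end{equation}
for all convex nondecreasing $\Phi$ simultaneously.
In particular, its peak amplitude is no larger.
On $[T/2,T]$, its angle $\Theta$ lies in $[0,\pi]$ and is first nondecreasing and then nonincreasing.
\end{theorem}

\begin{proof}
We construct $\Theta$ as a function of $u=t-T/2\in[0,T/2]$ and extend it as an odd function.
Choose $s_0$ with $\ell(s_0)=\theta_*$, so that $X(s_0)=\theta_*/2$.
Let $\Theta=X(s(u))$, where $s$ runs from $0$ to $s_0$ at rate $2$, then to $T$ at rate $4$, and then back to $s_0$ at rate $4$.
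This takes time $T/2$ and ends at $\Theta=\theta_*/2$.
We have $X'=v^*/2$ before $s_0$ and $0\le X'\le v^*/4$ after it, so $|\dot\Theta|\le v^*(s(u))$.
Over the two halves of the control, each element $ds$ is visited for a total time $ds$.
Hence Eq.~(\ref{eq:dom}) holds, and $\int\cos\Theta\,dt=\int\cos X\,ds\le0$.

It remains to raise this integral to zero.
First replace $\Theta$ by $\min(\Theta,c)$ and lower $c$ from $\pi$ to $\theta_*/2$.
This does not increase $|\dot\Theta|$.
If the integral is still negative at the end, $\Theta$ is now nondecreasing from $0$ to $\theta_*/2$.
In that case replace $\Theta(u)$ by $\Theta(r)-\Theta(r-u)$ on $[0,r]$, and increase $r$ from $0$ to $T/2$.
This preserves the endpoints, the monotonicity, and the distribution of $|\dot\Theta|$.
At $r=T/2$ the integral is positive, because $\cos(\theta_*/2-x)\ge-\cos x$ for $0\le x\le\theta_*/2\le\pi$.
By continuity, it vanishes at some stage of these deformations.
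\end{proof}

\begin{corollary}
\label{cor:energy}
Fix $T>0$ and $\pi\le\theta_f\le2\pi$, and impose no amplitude bound.
Exactly one robust coaxial symmetric control for $R(\theta_f)$ solves a pendulum equation $\ddot\Theta\propto\sin\Theta$ with at most one turning point, a maximum, in $(T/2,T)$.
It minimizes $L^{(e)}$ among all robust controls of duration $T$ implementing $R(\theta_f)$.
\end{corollary}

This control is the Jacobi-amplitude solution of Ref.~\cite{KKK}, up to the unit of time.
The corollary is derived in Appendix~\ref{app:energy}.

\subsection{time optimization}

Theorem~\ref{th:area}(b) with $L=\TSC$ rests on the estimate $T\ge\TSC(\theta_*)$, which holds for every robust control.
This estimate cannot be sharp for $\theta_f<\pi$, because $\alpha$ does not distinguish $U(T)$ from $-U(T)$.
To treat all angles, and also controls that are not robust, we close the trajectory in $SU(2)$.
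Call a control a \emph{loop} if $U(T)=+{\mathbb I}_2$.
From now on $v\le1$ and $\omega_z=0$.

\begin{lemma}
\label{lem:loop}
Every loop of duration $0<T<4\pi$ satisfies
\begin{equation}
|\vD|\ge4\sin\frac T4 .
\label{eq:loop}
\end{equation}
Equality holds only if, up to a cyclic shift of time, $\vn$ runs at unit speed forth and back along a great-circle arc of length $T/2$ centered at $\vD/|\vD|$.
\end{lemma}

The sign in the definition of a loop matters: a direct $2\pi$ rotation has $U(T)=-{\mathbb I}_2$ and $\vD=0$.
We prove the lemma in Appendix~\ref{app:loop} by applying the PMP to a worst violation of Eq.~(\ref{eq:loop}) and excluding every noncoaxial extremal.

\begin{theorem}
\label{th:time}
Let $0<\theta_f\le2\pi$.
Every control implementing $R(\theta_f)$ has $T\ge\theta_f$, and if $T\le\TSC(\theta_f)$, then
\begin{equation}
|\vD|\ge4\sin\frac{T+\theta_f}4-2\sin\frac{\theta_f}2 .
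\label{eq:main}
\end{equation}
For $\theta_f<2\pi$, equality holds if and only if the control equals ${\cal S}((T+\theta_f)/4,0)$ almost everywhere.
In particular, the minimum duration of a robust control is
\begin{equation}
\TSC(\theta_f)=4\pi-\theta_f-4\arcsin\left(\frac12\sin\frac{\theta_f}2\right),
\end{equation}
and for $\theta_f<2\pi$ short-CORPSE is the only control attaining it.
\end{theorem}

\begin{proof}
The vector $\chi$ moves on the unit sphere of ${\mathbb C}^2$ with speed at most $1/2$, and its endpoints are at distance $\theta_f/2$.
Thus $T\ge\theta_f$.
This settles the case $\theta_f=2\pi$, where $\TSC=2\pi$.

For $\theta_f<2\pi$, append the direct inverse rotation, $\omega_x=-1$ for a time $\theta_f$.
The result is a loop of duration $T+\theta_f\le4\pi-4\kappa<4\pi$.
The appended piece adds to $\vD$ the vector $\vD'=2\sin(\theta_f/2)\,\vn'$, where $\vn'$ is the midpoint of its arc.
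By Lemma~\ref{lem:loop},
\begin{equation}
|\vD|\ge|\vD+\vD'|-|\vD'|\ge4\sin\frac{T+\theta_f}4-2\sin\frac{\theta_f}2=E(T).
\end{equation}

Suppose that equality holds.
Then the loop is the forth-and-back motion of Lemma~\ref{lem:loop}, and $\vn'$ points along $\vD+\vD'$.
The appended piece contains no reversal, so it is the central part of one of the two legs.
Since $\vn$ determines the control through $\va=\vn\times\dot{\vn}$, removing this piece leaves ${\cal S}((T+\theta_f)/4,0)$.
The converse is Eq.~(\ref{eq:family}).
The last assertion follows because $E(T)>0$ for $T<\TSC$.
\end{proof}

\section{behaviours of the optimal controls}
\label{sec:behaviour}

If the global phase is irrelevant, $R(\theta_f)$ may be replaced by the rotation through $2\pi-\theta_f$ about the opposite axis.
Both have the same $\kappa$, so the larger angle is faster.
The minimum robust time is then
\begin{equation}
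\TSC(\theta_*)=2\pi+\alpha-4\arcsin\left(\frac12\sin\frac\alpha2\right).
\label{eq:anygate}
\end{equation}
It increases from $2\pi$ at $\alpha=0$, the known value for the robust identity \cite{BG}, to $7\pi/3$ for the NOT gate.
By the proof of Theorem~\ref{th:area}, Eq.~(\ref{eq:anygate}) is a lower bound for any one-qubit gate, even with unlimited $z$ control.
Every gate equals $R(\theta_*)$ up to $z$ rotations before and after it.
When those rotations are free, as with virtual $Z$ gates \cite{McKay}, Eqs.~(\ref{eq:anygate}) and (\ref{eq:front}), with $\theta_f=\theta_*$, are therefore exact for all one-qubit gates.

Below the robust time, Theorem~\ref{th:time} says how the available time is best used.
The excess $T-\theta_f$ over the direct operation should be spent on two equal switchbacks at full amplitude, and no phase modulation can match them.

The pulse area behaves differently.
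Equation~(\ref{eq:front}) has zero slope at $L=\TSC$, so a modest saving of area costs very little time.
For the NOT gate it gives
\begin{equation}
T_{\min}(7\pi/3)=\frac{7\pi}3,\qquad
T_{\min}(2\pi)=2\pi+4-2\sqrt2,\qquad
T_{\min}(5\pi/3)=\frac{5\pi}3+4\sqrt3-4 .
\end{equation}
The second control saves one seventh of the area of short-CORPSE and is less than $2\%$ longer.
The time diverges as $L\downarrow\pi$.

For $\theta_f>\pi$, robustness requires no additional area.
The fastest control of area $\theta_f$ is the direct pulse with a delay $|\tan(\theta_f/2)|$ on each side.
This agrees with the familiar NMR description of the offset error of a rectangular pulse as free precession before and after it.

By contrast, the pendulum control of Ref.~\cite{KKK} is reported there to have switchbacks for $\theta_f\lesssim1.46\pi$.
Its turning angle $\mu$ then exceeds $\theta_f/2$, and robustness forces $\mu>\pi/2$.
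Its area $4\mu-\theta_f$ is thus strictly larger than the infimum in Theorem~\ref{th:area}(a).
The costs $L^{(p)}$ and $L^{(e)}$ have different minimizers, and Corollary~\ref{cor:energy} identifies the one that the pendulum minimizes.

\section{summary}
\label{sec:summary}

We have proved that short-CORPSE is the unique fastest detuning-robust realization of every rotation by $0<\theta_f<2\pi$ about an axis in the $xy$ plane.
This answers the question left open in Ref.~\cite{KKK}.
We have also obtained the least possible error at every shorter time and the infimum of the pulse area.
Up to a global phase, we have found the exact time--area trade-off and reduced every convex nondecreasing amplitude cost to coaxial symmetric controls.

Our results concern first-order robustness only.
They do not determine the energy optimum or the time--area trade-off for $\theta_f<\pi$ when the sign in $SU(2)$ is prescribed.
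For rotation axes outside the $xy$ plane and without free $z$ rotations, Eq.~(\ref{eq:anygate}) is only a lower bound.

\appendix

\section{proof of Lemma~\ref{lem:rearr}}
\label{app:rearr}

Write ${\rm dist}$ for the distance on the unit sphere.
The first claim is the standard argument for Fenchel's theorem \cite{Horn}.
Close the curve $\vn$ by a geodesic of length $\alpha$, and let $\vec p_1,\vec p_2$ divide the closed curve into halves of equal length.
If $L^{(p)}+\alpha<2\pi$, then ${\rm dist}(\vn,\vec p_1)+{\rm dist}(\vn,\vec p_2)<\pi$ at all times.
This gives $\vn\cdot(\vec p_1+\vec p_2)>0$, contradicting $\vD=0$.

The rest is a rearrangement of P\'olya--Szeg\H{o} type \cite{Kawohl} about a suitably chosen center.
The two quantities
\begin{equation}
\max_{t\le t_0}{\rm dist}(\vn(t),\vn(t_0)),\qquad
\max_{t\ge t_0}{\rm dist}(\vn(t),\vn(t_0))
\end{equation}
are continuous in $t_0$.
The first vanishes at $t_0=0$ and the second at $t_0=T$.
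Choose $t_0$ at which they have a common value $d_{\max}$, and put $d(t)={\rm dist}(\vn(t),\vn(t_0))$.
Then
\begin{equation}
|\dot d|\le v,\qquad \int_0^T\cos d\,dt=\vD\cdot\vn(t_0)=0,\qquad d(0)+d(T)\le\theta_* .
\end{equation}
The last relation is the triangle inequality $\alpha\le[\pi-d(0)]+[\pi-d(T)]$ through the point $-\vn(t_0)$.

Let $0\le x\le d_{\max}$.
On $[t_0,T]$, the function $\min(d,x)$ starts at $0$, reaches $x$, and ends at $\min(d(T),x)$.
Its variation is at least $x+\max(x-d(T),0)$.
The same holds on $[0,t_0]$ with $d(0)$ in place of $d(T)$.
The derivative of $\min(d,x)$ vanishes almost everywhere on $\{d\ge x\}$, so
\begin{equation}
\int_{\{d<x\}}v\,dt\ge\max(2x,\,4x-\theta_*).
\label{eq:level}
\end{equation}

Let $d^*$ be the nondecreasing rearrangement of $d$.
By Ryff's theorem \cite{Ryff}, there is a measure-preserving map $\varrho:[0,T]\to[0,T]$ with $d=d^*\circ\varrho$ almost everywhere.
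Define $v^*$ by $\int_Sv^*ds=\int_{\varrho^{-1}(S)}v\,dt$ for all measurable $S$.
Then $v^*\circ\varrho$ is the conditional mean of $v$ given $\varrho$, and Jensen's inequality gives property 1.

Up to a null set, $\{d<d^*(s)\}\subset\{\varrho<s\}$.
Equation~(\ref{eq:level}) therefore gives $\ell(s)\ge\max(2d^*(s),4d^*(s)-\theta_*)$.
Hence $d^*\le X\le\pi$, and $\int\cos X\,ds\le\int\cos d^*ds=0$. \qed

\section{proof of Corollary~\ref{cor:energy}}
\label{app:energy}

Minimize $\int_0^{T/2}\dot\Theta^2du$ subject to $\Theta(0)=0$, $\Theta(T/2)=\theta_f/2$, and $\int_0^{T/2}\cos\Theta\,du=0$.
The admissible set contains a rescaled short-CORPSE and is weakly closed in $H^1$, so a minimizer exists.
By Theorem~\ref{th:red}, it is optimal among all controls, and we can take it to have the shape stated there.
Since $\sin\Theta\not\equiv0$, the Lagrange multiplier rule applies and gives the pendulum equation.

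It remains to show that only one pendulum motion of the stated type is robust.
Such a motion starts at $0$ and passes beyond $\pi/2$, so its first integral can be written as
\begin{equation}
\dot\Theta^2=c_0(1+\epsilon\cos\Theta),\qquad c_0>0,\quad\epsilon>-1 .
\end{equation}
The constant $c_0$ only sets the duration.
Put $b_0=|\cos(\theta_f/2)|$.
Without a turning point, $\epsilon b_0\le1$ and robustness reads
\begin{equation}
I(\epsilon):=\int_0^{\theta_f/2}\frac{\cos x\,dx}{\sqrt{1+\epsilon\cos x}}=0 .
\end{equation}
Differentiating the integrand shows that $I$ is strictly decreasing.

With a turning point, $c=1/\epsilon$ lies in $(b_0,1)$ and robustness reads
\begin{equation}
K(c):=\int_0^1\frac{g(x)\,dx}{\sqrt{c+x}}-\int_0^c\frac{N(x)g(x)\,dx}{\sqrt{c-x}}=0,
\qquad g(x)=\frac{x}{\sqrt{1-x^2}},
\end{equation}
where $N=1$ for $x<b_0$ and $N=2$ otherwise.
The first integral decreases strictly with $c$.
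The second increases, as the substitution $x\to c-x$ shows, because $Ng$ is nonnegative and nondecreasing.
Thus $K$ is strictly decreasing.

For $0<b_0<1$ we have $I(1/b_0)=\sqrt{b_0}\,K(b_0)$, so the two branches together contain at most one root.
For $b_0=0$ the function $I$ is positive, and for $b_0=1$ the second branch is empty. \qed

\section{proof of Lemma~\ref{lem:loop}}
\label{app:loop}

Minimize $|\vD|-4\sin(T/4)$ over all loops with $0\le T\le4\pi$.
The dynamics is affine in the control, which ranges over a compact convex set, so a minimizer exists by Filippov's theorem \cite{AS}.
The cost is zero at $T=0$ and nonnegative at $T=4\pi$.
We shall show that every minimizer with $0<T<4\pi$ is a forth-and-back motion, whose cost is zero.
It follows that the minimum is zero.
Every case of equality is then a minimizer, and the lemma is proved.

Fix such a minimizer, extend it periodically in time, and put
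\begin{equation}
T=4m,\qquad 0<m<\pi,\qquad C=\cos m .
\end{equation}
Since the minimum is at most zero,
\begin{equation}
|\vD|\le4\sin m .
\label{eq:viol}
\end{equation}
Integrals without limits are over one period.

\subsection{a preliminary estimate}

We use Wirtinger's inequality, $\int|g|^2dt\le(l/\pi)^2\int|\dot g|^2dt$, in three standard situations:
\begin{itemize}
\item[(W1)] on an interval of length $l$, when $g$ has opposite values at the ends;
\item[(W2)] on a circle of length $2l$, when $g$ has zero mean;
\item[(W3)] on any circle, when $g$ has a zero in every closed interval of length $l$.
\end{itemize}
Related Fourier estimates underlie the bounds for the identity in Ref.~\cite{BG}.

Each time $s$ divides the period into two \emph{windows}, $[s,s+2m]$ and $[s+2m,s+4m]$.
Choose an orthonormal basis in which $\chi(s)+\chi(s+2m)$ has zero second component, and let $\ve_s$ be the Bloch vector of the first basis vector.
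On either window, (W1) and Eq.~(\ref{eq:AB}) show that the integral of $|B|^2$ is at most $\rho^2$ times that of $|A|^2$, where $\rho=m/\pi<1$.
Since $\vn\cdot\ve_s=|A|^2-|B|^2$,
\begin{equation}
\int_{\rm window}\vn\cdot\ve_s\,dt\ge2m\,\frac{1-\rho^2}{1+\rho^2}>0 .
\label{eq:window}
\end{equation}
In particular $\vD\ne0$, and we set $\ve=\vD/|\vD|$.
Also $\chi(s)+\chi(s+2m)\ne0$, since otherwise Eq.~(\ref{eq:window}) would hold for both $\pm\ve_s$.

Adding the two windows, and using Eq.~(\ref{eq:viol}) and the product formula for the sine, we obtain
\begin{equation}
\ve\cdot\ve_s\ge\frac{1}{1+\rho^2}\prod_{j\ge2}\left(1-\frac{\rho^2}{j^2}\right)^{-1}
\ge\frac{\exp(3\rho^2/5)}{1+\rho^2}\ge\frac35\exp\frac25>\frac{\sqrt3}2 .
\label{eq:angle}
\end{equation}
Here we used $\sum_{j\ge2}j^{-2}>3/5$, and $\exp(x-1)\ge x$ at $x=3(1+\rho^2)/5$.
Thus the angle between $\ve$ and $\ve_s$ is less than $\pi/6$ for every $s$.

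\subsection{consequences of the maximum principle}

Apply the PMP \cite{AS} to the state $(U^\dagger,\int_0^t\vn\,dt')$.
The cost is smooth near the minimizer because $\vD\ne0$.
The momentum of the second variable is the constant $-\lambda\ve$, with $\lambda\in\{0,1\}$.
Represent the momentum of $U^\dagger$ by a vector $\vM$, whose pairing with a tangent vector $-\frac i2(\vec b\cdot\vsigma)U^\dagger$ is $\vM\cdot\vec b$.
The PMP Hamiltonian is $\vM\cdot\va-\lambda\,\ve\cdot\vn$.
The vector $\vM$ generates rigid rotations, under which the first term is invariant, so
\begin{equation}
\dot{\vM}=\lambda\,\vn\times\ve .
\label{eq:M}
\end{equation}
Let $\vM_\perp$ be the part of $\vM$ orthogonal to $\vn$.
The maximum condition gives $\va=\vM_\perp/|\vM_\perp|$ wherever $\vM_\perp\ne0$.
The maximized Hamiltonian is constant, and transversality for the free terminal time fixes its value:
\begin{equation}
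|\vM_\perp|-\lambda\,\ve\cdot\vn=\lambda\frac{d}{dT}\left(-4\sin\frac T4\right)=-\lambda C .
\end{equation}

If $\lambda=0$, then $\vM$ is a nonzero constant parallel to $\vn$.
This makes $\vn$ constant and $|\vD|=4m$, contrary to Eq.~(\ref{eq:viol}).
Hence $\lambda=1$.
Moreover $\vM$ is periodic, because $\vM(T)-\vM(0)=\vD\times\ve=0$.

Define
\begin{equation}
z=\vn\cdot\ve,\qquad y=\va\cdot\ve,\qquad w=|\vM_\perp|=z-C .
\end{equation}
By Eqs.~(\ref{eq:kin}) and (\ref{eq:M}), both $\vM\cdot\ve$ and $\beta:=-\vM\cdot\vn$ are constant.
Such first integrals are familiar from the spatial Dubins problem \cite{Sussmann} and from reduced forms of the robust PMP \cite{VanDamme,Fresse}.
Thus $\vM_\perp\cdot\ve=J(z):=\vM\cdot\ve+\beta z$ is an affine function of $z$.

Where $w>0$, the motion is analytic and $(\vn,\va,\va\times\vn)$ is an orthonormal frame.
Therefore
\begin{equation}
y=\frac{J(z)}{z-C},\qquad \dot z^2=1-z^2-y^2,\qquad \ddot z=-z-y\frac{dy}{dz},
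\label{eq:z}
\end{equation}
where the last equation holds on any such interval on which $z$ is not constant.

From now on $(A,B)$ are the components of $\chi$ in the eigenbasis of $\ve\cdot\vsigma$, so that
\begin{equation}
\int(|A|^2-|B|^2)\,dt=\int z\,dt=|\vD|>0 .
\label{eq:pos}
\end{equation}
Since $|A|^2=(1+z)/2\ge(1+C)/2>0$, the function $A$ has a continuous phase $\varphi$.
Equation~(\ref{eq:kin}) gives ${\rm Im}(\bar A\dot A)=-y/4$.
As $\chi$ is periodic,
\begin{equation}
\dot\varphi=-\frac{y}{2(1+z)},\qquad \int\dot\varphi\,dt=2\pi p,\qquad p\in{\mathbb Z}.
\label{eq:wind}
\end{equation}

We need the following fact.
\begin{itemize}
\item[(P)] If $z$ and $y$ have a common period $T/k\le2\pi$ with integer $k$, then $p=0$.
\end{itemize}
Indeed, in this situation $A(t+T/k)=\exp(2\pi ip/k)A(t)$.
If $k$ does not divide $p$, then $A$ has zero mean and (W2) applies with $l=2m$.
If $k$ divides $p\ne0$, then ${\rm Re}\,A$ and ${\rm Im}\,A$ each vanish in every interval of length $l=T/k$, and (W3) applies to both.
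In either case $l\le2\pi$, so $\int|A|^2dt\le4\int|\dot A|^2dt\le\int|B|^2dt$.
This contradicts Eq.~(\ref{eq:pos}).

\subsection{exclusion of extremals on which $w$ never vanishes}

Suppose that $w>0$ at all times.
If $z$ were constant, $y$ would be constant and (P) would give $y=0$.
Then $z^2=1$ by Eq.~(\ref{eq:z}), which is incompatible with $|\dot{\vn}|=1$.
Hence $z$ is a nonconstant periodic solution of a one-dimensional Newton equation.
Its least period is $T/k$ for an integer $k$, and it has one maximum and one minimum in each such period.

\emph{The winding number is zero.}
For $k\ge2$ this is (P), so let $k=1$.
We claim that $\Lambda(s)=\varphi(s+2m)-\varphi(s)$ is never an odd multiple of $\pi$.
Suppose that it is, and let $d_1,d_2$ be the values of $d=\arccos z$ at $s$ and $s+2m$.
The angle $\vartheta<\pi/6$ between $\ve$ and $\ve_s$ satisfies
\begin{equation}
\tan\frac\vartheta2=\frac{|B(s)+B(s+2m)|}{|A(s)+A(s+2m)|}
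\ge\frac{|\sin(d_1/2)-\sin(d_2/2)|}{|\cos(d_1/2)-\cos(d_2/2)|}
=\cot\frac{d_1+d_2}4 .
\end{equation}
The denominators are equal, and they are nonzero by Eq.~(\ref{eq:angle}).
It follows that $d_1+d_2\ge2\pi-2\vartheta>5\pi/3$, so $d_1,d_2>2\pi/3$.
Because $k=1$, the set $\{d>2\pi/3\}$ is connected on the time circle.
It contains $s$ and $s+2m$, and hence one entire window.
On that window $\vn\cdot\ve_s<0$, contradicting Eq.~(\ref{eq:window}).
This proves the claim.

Since $\Lambda(s)+\Lambda(s+2m)=2\pi p$, the continuous function $\Lambda$ takes the value $\pi p$.
If $p\ne0$, the claim forces $|\Lambda|>\pi$ everywhere.
Then ${\rm Re}\,A$ and ${\rm Im}\,A$ each vanish in every window, and (W3) contradicts Eq.~(\ref{eq:pos}) as before.
Thus, for every $k$,
\begin{equation}
\int\frac{y}{1+z}\,dt=0 .
\label{eq:twist}
\end{equation}
If $y$ vanished identically, Eq.~(\ref{eq:z}) would give $z=\cos(t-t_0)$, which falls below $C$.
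So $y$ changes sign, and
\begin{equation}
wy=J(z)=\beta(z-z_0)\qquad\text{for some }z_0\in(C,1).
\label{eq:z0}
\end{equation}

\emph{The cost is positive.}
Let $\eta=(\sin m)/m$ and
\begin{equation}
G(z)=1-\eta\,\frac{\arccos z}{\sqrt{1-z^2}}
=1-\eta\int_1^\infty\frac{dx}{(x+z)\sqrt{x^2-1}} .
\end{equation}
This function is smooth on $(-1,1]$.
The first expression gives $G(C)=0$ and $(1-z^2)G'-zG=\eta-z$.
The second then gives $G=wq$, where
\begin{equation}
q(z)=\int_1^\infty\frac{d\nu(x)}{x+z},\qquad
d\nu(x)=\frac{\eta\,dx}{(x+C)\sqrt{x^2-1}} .
\end{equation}
Using Eq.~(\ref{eq:z}) and $w\,dy/dz=\beta-y$, we find
\begin{equation}
\frac{d}{dt}(G\dot z)=\eta-z-G'y^2-Gy\frac{dy}{dz}=\eta-z-wq'y^2-\beta qy .
\end{equation}
Integrate this over a period, noting that $\eta T=4\sin m$.
Put $h=(1+z)q$.
By Eq.~(\ref{eq:twist}), we may replace $q$ by $[h(z)-h(z_0)]/(1+z)$ in the last term.
Equation~(\ref{eq:z0}) then yields
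\begin{equation}
|\vD|-4\sin m=\int\frac{wy^2}{1+z}\,W(z)\,dt,\qquad
W(z)=-(1+z)q'(z)-\frac{h(z)-h(z_0)}{z-z_0}.
\label{eq:identity}
\end{equation}
Inserting the integral for $q$, we obtain
\begin{align}
W(z)&=\int_1^\infty\left[\frac{1+z}{(x+z)^2}-\frac{x-1}{(x+z)(x+z_0)}\right]d\nu
=\int_1^\infty\frac{(1+z)(1+z_0)-(x-1)^2}{(x+z)^2(x+z_0)}\,d\nu\nonumber\\
&=\eta\int_1^\infty\frac{x+z_0}{(x+C)\sqrt{x^2-1}}\;
\frac{\partial}{\partial x}\left[\frac{x-1}{(x+z)(x+z_0)}\right]dx .
\end{align}
In the last line, the expression in brackets is positive for $x>1$.
The factor in front of the derivative is strictly decreasing, because $z_0>C$.
Their product vanishes as $x\to1$ and as $x\to\infty$.
Integration by parts therefore gives $W>0$.
By Eq.~(\ref{eq:identity}), $|\vD|>4\sin m$, which contradicts Eq.~(\ref{eq:viol}).

\subsection{the remaining extremals}

The set $Z=\{t:w=0\}$ is thus nonempty.
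On it $\vM_\perp=0$, so $J(C)=0$.
Consequently $J=\beta w$, and $y=\beta$ outside $Z$.

On $Z$ we have $\vM=-\beta\vn$, so Eq.~(\ref{eq:M}) gives
\begin{equation}
\vn\times\ve=-\beta\dot{\vn}\qquad\text{almost everywhere on }Z .
\label{eq:sing}
\end{equation}
Since $|\vn\times\ve|=\sin m$ there, $Z$ can have positive measure only if $|\beta|\ge\sin m$.
If $Z$ were the whole circle, Eq.~(\ref{eq:sing}) would give the nonzero constant $y=\ve\cdot(\vn\times\dot{\vn})=\sin^2m/\beta$, contradicting (P).

By Eq.~(\ref{eq:z}), on each component of the complement of $Z$ we have
\begin{equation}
z=b\cos(t-t_0),\qquad |t-t_0|<\mu,\qquad b=\sqrt{1-\beta^2}>0,\qquad b\cos\mu=C,
\end{equation}
with the same $b$ and $\mu\in(0,\pi]$ for all components.
If $\mu=\pi$, each component contributes zero to $\int z\,dt$, while $z=C<0$ on $Z$.
This contradicts Eq.~(\ref{eq:pos}).
Hence $\mu<\pi$, so $b>|C|$ and $|\beta|<\sin m$, and $Z$ has measure zero.

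The time circle therefore consists of $k$ components of length $2\mu<2\pi$.
Now (P) and Eq.~(\ref{eq:wind}) give $\beta=0$.
It follows that $b=1$, $\mu=m$, and $k=2$.
On each of the two components, $\vn$ is smooth, has unit speed, and is at distance $|t-t_0|$ from $\ve$.
It thus traverses a great-circle arc of length $2m$ centered at $\ve$.
The second arc starts where the first ends, and $m<\pi$, so it retraces the first.
This is the forth-and-back motion, and it has $|\vD|=4\sin m$. \qed

\end{document}
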